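\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of diameter rigidity]{A short proof of diameter rigidity for K\"ahler manifolds with positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the diameter rigidity theorems of Chu--Lee--Zhu for K\"ahler manifolds with positive holomorphic sectional curvature, and we remove the volume assumption from the first of them. The extreme $\CP^1$ is obtained from an ordinary differential inequality along one curve, with no deformation of the metric.
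\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on curvature limits the diameter of a manifold, and one expects the extreme case to be rigid. The prototype is the theorem of Bonnet--Myers and Cheng: a complete Riemannian $m$-manifold with $\Ric\geq m-1$ has diameter at most $\pi$, and only the unit sphere attains this value. In K\"ahler geometry the sphere is replaced by $\CP^n$, and the outcome depends on which curvature is bounded.

All manifolds below are connected, except possibly the submanifold $Q$. We write $\langle\cdot,\cdot\rangle$ for the Riemannian metric and $J$ for the complex structure. The curvature tensor $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$ is signed so that $R(X,Y,Y,X)\geq0$ on a round sphere.

\begin{definition}
On a K\"ahler manifold, let $X,Y$ range over real unit vectors at a common point.
\begin{itemize}
\item The holomorphic sectional curvature is $\HSC(X)=R(X,JX,JX,X)$.
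\item We write $\BK\geq1$ if the bisectional curvature always satisfies
\[
R(X,JX,JY,Y)\geq 1+\langle X,Y\rangle^2+\langle JX,Y\rangle^2 .
\]
\end{itemize}
\end{definition}

Thus $\BK\geq 1$ implies $\HSC\geq2$. The Fubini--Study metric $\omega_{\CP^n}$ is normalized by $\HSC\equiv2$, so that its diameter is $\pi/\sqrt2$. The following is known.

\begin{theorem}[Tsukamoto \cite{Tsukamoto57}, Datar--Seshadri \cite{DS23}]\label{known}
A compact K\"ahler manifold with $\HSC\geq2$ has diameter at most $\pi/\sqrt2$. Among those with $\BK\geq1$, only $(\CP^n,\omega_{\CP^n})$ attains this bound.
\end{theorem}

The rigidity statement was preceded by partial results of Tam--Yu \cite{TY12} and Liu--Yuan \cite{LY18}. Xiong--Yang \cite{XY24} asked whether it persists under $\HSC\geq2$. Chu--Lee--Zhu \cite{CLZ} found that products of projective spaces are counterexamples, and they proved rigidity in two situations. The purpose of this paper is to give a simpler proof of both results.

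In the first situation the underlying complex manifold is $\CP^n$. In \cite[Theorem 1.4]{CLZ} it is also assumed that the volume is not $k^{-n}$ times that of $\omega_{\CP^n}$ for any integer $k\geq2$. We do not need this assumption.

\begin{theorem}\label{main1}
If a K\"ahler metric $\omega$ on $\CP^n$ has $\HSC\geq2$ and diameter $\pi/\sqrt2$, then there is a biholomorphic isometry from $(\CP^n,\omega)$ onto $(\CP^n,\omega_{\CP^n})$.
\end{theorem}

In the second situation the complex manifold is arbitrary, but a whole hypersurface lies at the extreme distance from a point. As in \cite{CLZ}, the hypersurface is understood to be closed.

\begin{theorem}[{\cite[Theorem 1.5]{CLZ}}]\label{main2}
Suppose that a compact K\"ahler manifold $(M^n,\omega)$ with $\HSC\geq2$ contains a point $p$ and a closed complex submanifold $Q$ of dimension $n-1$ such that $d(p,Q)=\pi/\sqrt2$. Then there is a biholomorphic isometry from $(M,\omega)$ onto $(\CP^n,\omega_{\CP^n})$.
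\end{theorem}

The difficulty in both theorems lies in producing the following curve, which Chu--Lee--Zhu call an extreme $\CP^1$. The same statement is the starting point of Zhu's extension \cite{Zhu26} of Theorem \ref{main2} to pairs of submanifolds.

\begin{proposition}[{\cite[Proposition 1.6]{CLZ}}]\label{extreme}
In a compact K\"ahler manifold with $\HSC\geq2$, any two points $p,q$ at distance $\pi/\sqrt2$ are antipodal on an embedded, totally geodesic complex curve $L\cong\CP^1$ that is isometric to the round sphere of radius $1/\sqrt2$.
\end{proposition}

The proof in \cite{CLZ} deforms the metric conformally inside thin ellipsoids, estimates the minimizing geodesics of the deformed metrics, and passes to a limit twice. We return instead to the setting of Liu--Yuan \cite{LY18}, who proved the proposition under $\BK\geq1$. Put
\[
r=d(p,\cdot),\qquad \rho=d(q,\cdot),\qquad u=r+\rho-d(p,q)\geq0,\qquad Y=J\nabla r .
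\]
Liu--Yuan show that the flow of $Y$ preserves the zero set of $u$. For this they combine the complex Hessian comparison of Tam--Yu, which requires the bisectional bound, with Bony's maximum principle for degenerate elliptic operators \cite{Bony69,BS08}.

Two observations make both tools unnecessary. First, the bound on $\HSC$ controls $\nabla^2r$ in every unit direction, with an error \emph{quadratic} in the deviation of that direction from $J\nabla r$. Second, $Y(Yu)$ involves $\nabla^2r$ and $\nabla^2\rho$ only in directions whose deviation is at most $|\nabla u|$. Hence
\[
Y(Yu)\leq C|\nabla u|^2\leq Cu,
\]
and a nonnegative solution of $f''\leq Cf$ that vanishes once vanishes identically.

The two theorems follow quickly. For Theorem \ref{main1} we use the degree argument of \cite{LY18,CLZ}, adding the remark that $L$ must be a line by a theorem of Van de Ven \cite{VdV59}. For Theorem \ref{main2} we replace the comparison and rigidity theorems of Tam--Yu by a second variation at $Q$, as in \cite[Lemma 2.1]{Zhu26}, and Cartan's Jacobi field argument, as in \cite[Section 3]{XY24}. We prove everything we use apart from the textbook facts recalled in Appendix \ref{app}.

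\bigskip

For the sharp volume and eigenvalue estimates under $\HSC\geq2$, which play no role here, see \cite{DS26,FWY26}.

\bigskip

Section \ref{sec:extreme} contains the proof of Proposition \ref{extreme}, and Section \ref{sec:main} the proofs of Theorems \ref{main1} and \ref{main2}.

\section{The extreme $\CP^1$}\label{sec:extreme}

For the rest of the paper we multiply the metric by $2$. So $M$ is a compact K\"ahler manifold with $\HSC\geq1$, that is,
\begin{equation}\label{H}
R(a,Ja,Ja,a)\geq|a|^4\quad\text{for all }a\in TM .
\end{equation}
The extreme distance is now $\pi$, the model metric is $\omega_0=2\omega_{\CP^n}$, and $L$ should be a unit sphere. Geodesics have unit speed, and the index form along $\gamma:[0,\ell]\to M$ is
\[
I(V,V)=\int_0^\ell\big(|V'|^2-R(\gamma',V,V,\gamma')\big)\,dt .
\]
The letter $C$ denotes positive constants that may change from line to line. We will use the K\"ahler symmetry $R(Ja,Jb)=R(a,b)$ in the form
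\begin{equation}\label{sym}
R(a,Jb)=R(b,Ja).
\end{equation}

We begin with Tsukamoto's estimate and its equality case.

\begin{lemma}\label{jacobi}
We have $\diam(M)\leq\pi$. Along a minimizing geodesic $\gamma$ of length $\pi$, the field $\sin t\cdot J\gamma'$ is a Jacobi field and $\HSC(\gamma')\equiv1$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be minimizing and let $V=\sin(\pi t/\ell)J\gamma'$. Since $J\gamma'$ is parallel, \eqref{H} gives
\[
0\leq I(V,V)\leq\frac\ell2\Big(\frac{\pi^2}{\ell^2}-1\Big).
\]
So $\ell\leq\pi$. If $\ell=\pi$, then $I(V,V)=0$, and $V$ is a Jacobi field by Lemma \ref{variation}(ii). Its Jacobi equation reads $R(J\gamma',\gamma')\gamma'=J\gamma'$.
\end{proof}

The next lemma is the only curvature estimate needed to construct $L$. The case $W=J\nabla r$ is well known; compare \cite{LW05}.

\begin{lemma}\label{hessian}
Let $r=d(p,\cdot)$, and let $x\neq p$ lie outside the cut locus of $p$. Every unit vector $W\in T_xM$ satisfies
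\[
\nabla^2r(W,W)\leq\cot r+\frac{C}{\sin^2r}\,|W-J\nabla r|^2,
\]
where $C$ depends only on $\sup_M|R|$.
\end{lemma}

\begin{proof}
Note that $0<r(x)<\pi$ by Lemma \ref{jacobi}. Let $\gamma$ be the minimizing geodesic from $p$ to $x$, and extend $W$ to a parallel field along $\gamma$. Define parallel fields $a,b$ by
\[
\gamma'=a-b,\qquad W=J(a+b).
\]
Then $|a|^2+|b|^2=1$ and $2|b|=|W-J\gamma'|$. By \eqref{sym} the mixed terms in $R(a-b,Ja+Jb)$ cancel, so $R(\gamma',W)=R(a,Ja)-R(b,Jb)$. Therefore
\[
\begin{split}
R(\gamma',W,W,\gamma')&=R(a,Ja,Ja,a)-2R(a,Ja,Jb,b)+R(b,Jb,Jb,b)\\
&\geq(1-|b|^2)^2-C|b|^2\geq1-C|b|^2 .
\end{split}
\]
Lemma \ref{variation}(i), applied to $V=(\sin t/\sin r)\,W$, now gives
\[
\nabla^2r(W,W)\leq\frac1{\sin^2r}\int_0^r\big(\cos^2t-\sin^2t+C|b|^2\big)\,dt
\leq\cot r+\frac{C|b|^2}{\sin^2r}.\qedhere
\]
\end{proof}

Now fix $p,q$ with $d(p,q)=\pi$, and define $r,\rho,u,Y$ as in the introduction. Let
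\[
K=\{r=\rho=\pi/2\}
\]
be the set of midpoints of minimizing geodesics from $p$ to $q$. It is compact and nonempty, and it misses the cut loci of $p$ and $q$.

\begin{lemma}\label{flow}
An integral curve of $Y$ that starts in $K$ exists for all time and stays in $K$.
\end{lemma}

\begin{proof}
Choose a neighborhood $U$ of $K$ whose closure avoids $p$, $q$ and their cut loci. Then $r$ and $\rho$ are smooth near $\overline U$ and take values in $(0,\pi)$ there. All estimates below are uniform on $U$.

Since $u\geq0$, Taylor's formula gives, for $x\in U$ and all sufficiently small $\tau>0$,
\[
0\leq u\big(\exp_x(-\tau\nabla u)\big)\leq u(x)-(\tau-C\tau^2)|\nabla u(x)|^2 .
\]
Fixing such a $\tau$ with $C\tau\leq1/2$, we obtain the standard inequality
\begin{equation}\label{grad}
|\nabla u|^2\leq Cu .
\end{equation}

Put $Z=-J\nabla\rho$. This is a unit vector field, and $Y-Z=J\nabla u$. Since $Yr=0$, we have $Yu=\langle\nabla\rho,J\nabla r\rangle$. Differentiating again and using $\nabla J=0$, we get
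\[
Y(Yu)=\nabla^2\rho(Y,Y)+\nabla^2r(Y,Z).
\]
Lemma \ref{hessian}, applied to $\rho$ with $W=-Y$, gives
\[
\nabla^2\rho(Y,Y)\leq\cot\rho+C|\nabla u|^2 .
\]
The same lemma, applied to $r$ with $W=Y$ and with $W=Z$, gives
\[
\begin{split}
2\nabla^2r(Y,Z)&=\nabla^2r(Y,Y)+\nabla^2r(Z,Z)-\nabla^2r(Y-Z,Y-Z)\\
&\leq2\cot r+C|\nabla u|^2 .
\end{split}
\]
Finally, $\cot r+\cot\rho\leq0$ because $\rho\geq\pi-r$. Together with \eqref{grad}, this proves
\begin{equation}\label{ode}
Y(Yu)\leq Cu\quad\text{on }U .
\end{equation}

Fix $0<\ve<d(K,M\setminus U)$ with $C\ve^2\leq1$. An integral curve $c$ of $Y$ with $c(0)\in K$ has unit speed, so it stays in $U$ on $[-\ve,\ve]$. The function $f=u\circ c\geq0$ vanishes at $0$, so $f'(0)=0$, and $f''\leq Cf$ by \eqref{ode}. By Taylor's formula,
\[
\max_{[-\ve,\ve]}f\leq\frac{C\ve^2}{2}\max_{[-\ve,\ve]}f\leq\frac12\max_{[-\ve,\ve]}f .
\]
Hence $f\equiv0$. As $r\circ c\equiv\pi/2$, the curve lies in $K$ on $[-\ve,\ve]$. Since $\ve$ does not depend on $c(0)$, we can repeat this indefinitely.
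\end{proof}

\begin{proof}[Proof of Proposition \ref{extreme}]
Let $c:\mathbb R\to K$ be an integral curve of $Y$. Since $K$ misses the cut locus of $p$, we can write $c(\theta)=\exp_p(\frac\pi2v(\theta))$ for a smooth curve $v(\theta)$ of unit vectors. Because $c(\theta)\in K$, each
\[
\gamma_\theta(t)=F(t,\theta):=\exp_p(tv(\theta)),\qquad0\leq t\leq\pi,
\]
is a minimizing geodesic from $p$ to $q$. Along $\gamma_\theta$, the Jacobi fields $\partial_\theta F$ and $\sin t\cdot J\gamma_\theta'$ (Lemma \ref{jacobi}) both vanish at $t=0$, and both equal $Y$ at $t=\pi/2$. The midpoint is not conjugate to $p$, so they coincide:
\begin{equation}\label{CR}
\partial_\theta F=\sin t\cdot J\partial_tF .
\end{equation}
Differentiating at $t=0$ gives $v'=Jv$, so
\[
v(\theta)=\cos\theta\cdot v(0)+\sin\theta\cdot Jv(0).
\]

Thus $F$ is a continuous map on the unit sphere $\mathbb S^2\cong\CP^1$, with polar coordinates $(t,\theta)$, and it sends the poles to $p$ and $q$. Equation \eqref{CR} says that $F$ is holomorphic and isometric away from the poles. By the removable singularity theorem it is a holomorphic isometric immersion of the whole sphere. It is injective, because $r(F(t,\theta))=t$ and distinct minimizing geodesics from $p$ cannot meet before their endpoints.

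Let $L=F(\mathbb S^2)$. The meridians are geodesics of $M$, so the second fundamental form of $L$ satisfies $\II(\gamma_\theta',\gamma_\theta')=0$. Since $L$ is a complex curve, $\II$ is complex bilinear, and hence $\II\equiv0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We first consider metrics on $\CP^n$. Van de Ven \cite{VdV59} showed that a closed complex submanifold of $\CP^n$ is linear if its normal bundle sequence splits holomorphically. We need only the following special case, and we prove it directly.

\begin{lemma}\label{line}
If a smooth rational curve $L\subset\CP^n$ is totally geodesic for some K\"ahler metric, then it is a line.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $L$. Choose affine coordinates $z_1,\dots,z_n$ whose origin lies on $L$ and whose hyperplane at infinity meets $L$ in $k$ distinct points. The Euler field $\xi=\sum z_i\,\partial/\partial z_i$ is holomorphic on $\CP^n$. It vanishes at the origin and on the hyperplane at infinity.

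Since $L$ is totally geodesic, the orthogonal projection $T^{1,0}\CP^n|_L\to T^{1,0}L$ is parallel. It is therefore holomorphic, because $\nabla^{0,1}=\bar\partial$ for a K\"ahler metric. So the tangential part $\xi^\top$ is a holomorphic vector field on $L\cong\CP^1$ with at least $k+1$ zeros. It is not identically zero: in a local coordinate $w$ on $L$ centered at the origin, $\xi|_L=w\,\partial/\partial w+O(|w|^2)$. Hence $k+1\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{extreme} gives a totally geodesic rational curve $L$ with $\int_L\omega=4\pi$. By Lemma \ref{line} it is a line, so $\int_L\omega_0=4\pi$ as well. Since $H^2(\CP^n,\mathbb R)$ is one-dimensional, $[\omega]=[\omega_0]$. By Lemma \ref{classical}(i), the mean of the holomorphic sectional curvature of $\omega$ equals that of $\omega_0$, which is $1$. As $\HSC\geq1$, we get $\HSC\equiv1$, and Lemma \ref{classical}(ii) applies.
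\end{proof}

\begin{remark}
A compact K\"ahler manifold with $\BK\geq1$ is biholomorphic to $\CP^n$ by \cite{Mori79,SY80}. So Theorem \ref{main1} also reproves the rigidity statement in Theorem \ref{known}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
We first show that every geodesic $\gamma:[0,\pi]\to M$ starting at $p$ is a shortest path from $p$ to $Q$. This step follows \cite{CLZ}.

Each $q\in Q$ has $d(p,q)=\pi$ by Lemma \ref{jacobi}. The meridians of the curve $L$ given by Proposition \ref{extreme} are then shortest paths from $Q$ to $p$, so they are normal to $Q$ at $q$. The normal space has real dimension two, so it equals $T_qL$. Hence every geodesic leaving $Q$ normally reaches $p$ at time $\pi$, and is minimizing up to that time. Now let $x=\gamma(\delta)$, where $\delta>0$ is less than the injectivity radius at $p$. A shortest path from $Q$ to $x$ is normal to $Q$ and has length at most $\pi$, so it continues to $p$ as a minimizing geodesic. Its part from $x$ to $p$ must be $\gamma|_{[0,\delta]}$ reversed, which proves the claim.

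Next we compute the Jacobi fields along such a $\gamma$. Let $E$ be a parallel unit field orthogonal to $\gamma'$ and $J\gamma'$, and put $V=\sin(t/2)E$. Both $V(\pi)$ and $JV(\pi)$ are tangent to $Q$, so Lemma \ref{variation}(ii) gives
\[
I_Q(V,V)\geq0,\qquad I_Q(JV,JV)\geq0 .
\]
The boundary terms cancel in the sum, since $\II(JE,JE)=-\II(E,E)$ on the complex submanifold $Q$. As $\HSC(\gamma')\equiv1$, Lemma \ref{yang} yields
\[
I_Q(V,V)+I_Q(JV,JV)\leq\frac12\int_0^\pi\Big(\cos^2\frac t2-\sin^2\frac t2\Big)\,dt=0 .
\]
So $I_Q(V,V)=0$ and $V$ is a Jacobi field. With Lemma \ref{jacobi}, we conclude that the Jacobi fields along $\gamma$ vanishing at $p$ are spanned by
\[
t\gamma',\qquad\sin t\cdot J\gamma',\qquad\sin(t/2)E,
\]
exactly as in $(\CP^n,\omega_0)$.

Finally, fix $o\in\CP^n$ and a complex linear isometry $\iota:T_o\CP^n\to T_pM$. Define
\[
\Phi=\exp_p\circ\,\iota\circ\exp_o^{-1}\quad\text{on the ball }B_\pi(o).
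\]
The Jacobi fields above determine the differentials of both exponential maps. They show that $d\Phi$ equals $\iota$ after parallel transport along the radial geodesics. So $\Phi$ is a holomorphic local isometry. Its image $B_\pi(p)$ is dense in $M$ because $\diam(M)\leq\pi$. Hence $\HSC\equiv1$ on $M$, and Lemma \ref{classical}(ii) applies.
\end{proof}

\appendix

\section{Standard results}\label{app}

\subsection{Second variation}
The following holds on any complete Riemannian manifold; see for instance \cite[Chapter III]{Sakai96}.

\begin{lemma}\label{variation}
Let $\gamma:[0,\ell]\to M$ be a minimizing geodesic starting at $p$, and let $V$ be a smooth field along $\gamma$ with $V(0)=0$.
\begin{enumerate}[(i)]
\item If $\gamma(\ell)$ is not in the cut locus of $p$, then $r=d(p,\cdot)$ satisfies
\[
\nabla^2r(V(\ell),V(\ell))\leq I(V,V).
\]
\item Suppose that $\gamma$ is a shortest path from $p$ to a submanifold $Q$, possibly a point, with second fundamental form $\II$. Then $\gamma'(\ell)$ is normal to $Q$. If $V(\ell)$ is tangent to $Q$, then
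\[
I_Q(V,V):=I(V,V)+\big\langle\II(V(\ell),V(\ell)),\gamma'(\ell)\big\rangle\geq0,
\]
and equality forces $V$ to be a Jacobi field.
\end{enumerate}
\end{lemma}

\subsection{Holomorphic sectional curvature}

\begin{lemma}\label{classical}
Let $(M^n,\omega)$ be a compact K\"ahler manifold.
\begin{enumerate}[(i)]
\item The mean of $\HSC$ over the unit tangent bundle depends only on the class $[\omega]$.
\item If $\HSC\equiv1$, then $(M,\omega)$ is biholomorphically isometric to $(\CP^n,\omega_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Berger's formula, the mean of $\HSC$ over the unit sphere of $T_xM$ is $\Scal(x)/(n(n+1))$, where $\Scal$ is the Riemannian scalar curvature. Since $\int_M\Scal\,\omega^n=4\pi n\,c_1(M)\cdot[\omega]^{n-1}$, this gives (i). In (ii) the sectional curvature is positive, so $M$ is simply connected by Synge's theorem. The classification of complex space forms \cite[Chapter IX, \S7]{KN69} then applies.
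\end{proof}

The last lemma is a case of Yang's inequality \cite[Lemma 4.1]{Yang17}. It is used only for Theorem \ref{main2}.

\begin{lemma}\label{yang}
Assume \eqref{H}, and let $T$ be a unit vector with $\HSC(T)=1$. Every unit vector $E$ orthogonal to $T$ and $JT$ satisfies
\[
B:=R(T,E,E,T)+R(T,JE,JE,T)\geq\frac12 .
\]
\end{lemma}

\begin{proof}
The first Bianchi identity gives $B=R(T,JT,JE,E)$. For $a=T+sE$, \eqref{sym} gives
\[
R(a,Ja)=R(T,JT)+2sR(T,JE)+s^2R(E,JE).
\]
The polynomial $R(a,Ja,Ja,a)-|a|^4$ in $s$ is nonnegative and vanishes at $s=0$. So its coefficient of $s^2$ is nonnegative:
\[
4R(T,JE,JE,T)+2B-2\geq0 .
\]
Adding the same inequality with $JE$ in place of $E$ gives $8B\geq4$.
\end{proof}

\end{document}
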